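# The classical limit of Bohmian trajectories after the first caustic is a random process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli, Klein, Markowich and Sparber proved that Bohmian trajectories with WKB initial data converge to the classical ones before the first caustic, and that this can fail afterwards. We identify the limit on a time interval extending beyond a nondegenerate first caustic, in every dimension $d\ge2$ and for every subquadratic potential bounded below. The trajectories converge in law to an explicit process that remains random when the initial position is given: particles are captured by quantum vortices at a random time. Consequently no subsequence of the trajectories converges in measure, to any limit.

## 1. Introduction

### 1.1 Setting and known results

Let $V,S_0\in C^\infty(\mathbb R^d;\mathbb R)$ have bounded derivatives of every order $\ge2$, with $V$ bounded below. Let $a_0\in\mathcal S(\mathbb R^d;\mathbb C)$, with $\rho_0=|a_0|^2$ of integral one. Consider
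$$i\varepsilon\partial_t\psi^\varepsilon=-\tfrac{\varepsilon^2}{2}\Delta\psi^\varepsilon+V\psi^\varepsilon,\qquad \psi^\varepsilon(0)=a_0e^{iS_0/\varepsilon}.$$
Put $\rho^\varepsilon=|\psi^\varepsilon|^2$ and $u^\varepsilon=\varepsilon\operatorname{Im}(\nabla\psi^\varepsilon/\psi^\varepsilon)$. The Bohmian trajectories solve
$$P^\varepsilon:=\dot X^\varepsilon=u^\varepsilon(t,X^\varepsilon),\qquad X^\varepsilon(0,y)=y.$$
For $\rho_0$-a.e. $y$ they exist for all times and avoid the zeros of $\psi^\varepsilon$, and $X^\varepsilon(t,\cdot)$ pushes $\rho_0$ to $\rho^\varepsilon(t)$ [4, 18]. We regard $y$ as random with law $\rho_0\,dy$. Convergence in measure refers to $dt\,\rho_0\,dy$.

The classical rays solve $\dot X=P$, $\dot P=-\nabla V(X)$, with initial value $(y,\nabla S_0(y))$. Write $\mathcal J=\det\nabla_yX$.

The best previous results for these data are due to Figalli, Klein, Markowich and Sparber [9], who built on Markowich, Paul and Sparber [13]. In the numbering of the arXiv version:

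* Before the first caustic, $(X^\varepsilon,P^\varepsilon)\to(X,P)$ locally in measure (Theorem 3.1).
* For multiphase states, they give a formula for the limiting one-time distribution of position and momentum (Theorem 4.2).
* For $V=0$, convergence persists in the one-phase region. Beyond it, $P^\varepsilon$ need not converge to $P$, and a one-dimensional example has $X^\varepsilon\not\to X$ (Theorem 5.4).

For wave packets, which have no caustics, see [8, 14]. These works do not determine whether $X^\varepsilon$ has a limit after the caustic in dimension $d\ge2$, and I know of no later work that does.

### 1.2 The hypothesis

Let $K=\operatorname{supp}a_0$. We say that the first caustic is *nondegenerate* if there are $T^*>0$ and $y^*$, with $a_0(y^*)\neq0$, such that:

* **(N1)** For $0\le t\le T^*$ the map $X(t,\cdot)$ is injective on $K$. Moreover $\mathcal J>0$ on $[0,T^*]\times K$, except that $\mathcal J(T^*,y^*)=0$.
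* **(N2)** At $(T^*,y^*)$, we have $\partial_t\mathcal J<0$ and $\nabla_y^2\mathcal J$ is positive definite.
* **(N3)** There is $C$ such that $|y-y'|\le C|X(t,y)-X(t,y')|$ for $0\le t\le T^*$ and $y,y'\in K$ with $|y|\ge C$.

Condition (N3) is void if $K$ is compact. Condition (N2) describes the standard birth of a caustic as a "pancake" [2].

For $V=0$, the map $X(t,\cdot)$ is the gradient of $|y|^2/2+tS_0$. By convexity, (N1)–(N3) then hold if the lowest eigenvalue of $\nabla^2S_0$ has a negative nondegenerate global minimum at a single point $y^*$, is simple there, and stays away from this minimum at infinity. An example is $S_0=\exp(-\frac12\sum k_iy_i^2)$ with $k_1>k_2\ge\dots\ge k_d>0$, and any $a_0$ with $a_0(0)\neq0$.

### 1.3 The limit process

Let $d\ge2$, and let $T>T^*$ be close to $T^*$. Write $z=(t,x)$ and $\nabla=\nabla_x$, and let $D_u=\partial_t+u\cdot\nabla$ for a velocity $u$. The facts used in the following definitions are proved in §§2–4.

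For $t\le T$ there is a small region $\mathcal P$, the pancake, whose points are reached by three rays from $K$. Outside $\overline{\mathcal P}$ at most one ray arrives. Let $t_0(y)\in[T^*,T]\cup\{\infty\}$ be the first time at which the ray from $y$ meets $\overline{\mathcal P}$.

For the rays through $z$, with starting points $y_j$, put
$$p_j=P(t,y_j),\qquad r_j=\Big(\frac{\rho_0(y_j)}{|\mathcal J(t,y_j)|}\Big)^{1/2},\qquad \bar\rho=\sum r_j^2,\qquad \bar\rho\,\bar u=\sum r_j^2p_j .$$
Let $\Omega\subset\mathcal P$ be the set where $p_1,p_2,p_3$ are not collinear. It has full measure in $\mathcal P$. On $\Omega$, let $c(z)$ be the **circumcentre** of the triangle $p_1p_2p_3$.

Let $\theta=(\theta_1,\theta_3)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with normalized measure $d\theta$, and set $\theta_2=0$. On $\mathcal P\times\mathbb T^2$ define
$$\Psi=\sum r_je^{i\theta_j},\qquad \Lambda_j=\operatorname{Re}(r_je^{i\theta_j}\overline\Psi),\qquad R=|\Psi|^2=\sum\Lambda_j,\qquad RU=\sum\Lambda_jp_j .$$
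The *cell flow* at $z$ is the flow on $\mathbb T^2$ of the smooth vector field
$$B^j=R\,(p_j-p_2)\cdot\Big(U-\frac{p_j+p_2}2\Big),\qquad j=1,3 .$$

For $z\in\Omega$, the function $\Psi$ has two zeros, the vortices. Each lies in an open disc $\mathcal I^\pm_z$, an *island*, which is otherwise filled with closed orbits and is bounded by a saddle loop. The rest of the torus is the *sea*. Define
$$A=\int_{\mathcal I_z^+\cup\mathcal I_z^-}R\,d\theta,\qquad v=\frac{\bar\rho\bar u-Ac}{\bar\rho-A},\qquad \kappa=\frac{\partial_tA+\operatorname{div}(Ac)}{A},\qquad \lambda=\frac{\kappa A}{\bar\rho-A}.$$
Off $\Omega$, put $A=\lambda=0$ and $v=\bar u$. We shall show that $\lambda>0$ on $\Omega$, and that $v$ has a well-defined flow $Y(t,y)$ for $\rho_0$-a.e. $y$, equal to $X(t,y)$ for $t\le t_0(y)$.

**The process $Z$.** Choose $Z_0=y$ with law $\rho_0\,dy$. Given $y$, choose a capture time $\zeta\in[0,T)\cup\{\infty\}$ with
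$$\mathbb P(\zeta>t\mid Z_0=y)=\exp\Big(-\int_0^t\lambda(s,Y(s,y))\,ds\Big),\qquad t\le T.\tag{1.1}$$
Set $Z_t=Y(t,y)$ for $t\le\zeta$, and let $\dot Z_t=c(t,Z_t)$ for $t>\zeta$.

To describe the momenta we need a coordinate on the islands. For $\theta$ in an island, let $M(z,\theta)\in[0,1)$ be the fraction of that island's $R\,d\theta$-mass enclosed by the orbit of $\theta$. Put $M=1$ elsewhere. Let $\beta_{z,m}$ be the conditional law of $U(z,\theta)$ given $M=m$, under $R\,d\theta/\bar\rho$. Outside $\overline{\mathcal P}$, put $\beta_{z,m}=\delta_{\bar u(z)}$. Finally let
$$M_t=1\quad(t\le\zeta),\qquad M_t=\exp\Big(-\int_\zeta^t\kappa(s,Z_s)\,ds\Big)\quad(t>\zeta).\tag{1.2}$$

### 1.4 The result

**Theorem.** *Let $d\ge2$ and assume that the first caustic is nondegenerate. There is $T>T^*$ such that the following hold as $\varepsilon\to0$.*

**(a)** *The whole family $X^\varepsilon$ converges in law to $Z$ in $C([0,T];\mathbb R^d)$.*

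**(b)** *The whole family $(X^\varepsilon,P^\varepsilon)$ generates, with respect to $dt\,\rho_0\,dy$ on $[0,T]\times\mathbb R^d$, the Young measure*
$$\Upsilon_{t,y}=\mathbb E\big[\delta_{Z_t}\otimes\beta_{(t,Z_t),M_t}\,\big|\,Z_0=y\big].$$

**(c)** *On $\{t<\min(t_0(y),T)\}$ we have $(X^\varepsilon,P^\varepsilon)\to(X,P)$ in measure. On no subset of $\{t_0(y)<t\le T\}$ of positive measure does any subsequence of $X^\varepsilon$ converge in measure. In particular, for every $T'>T^*$, no subsequence of $X^\varepsilon$ converges in measure on $[0,T']\times\mathbb R^d$.*

**(d)** *For $T^*<t\le T$,*
$$\mathbb P(\zeta\le t)=\int A(t,x)\,dx\asymp(t-T^*)^{9+d/2}.$$

Parts (a) and (b) extend the main theorem of [9] through the caustic and identify the limit. Part (c) gives the exact set, up to time $T$, on which convergence in measure holds. It also strengthens "no convergence to the classical flow, in an example" to "no convergence to any map, for all nondegenerate data". In particular, the flow of the mean velocity $\bar u$ is not the limit. I do not identify the limit for large times, because the proof uses $\kappa>0$.

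The restriction $d\ge2$ is necessary. For $d=1$, the quantity $\int_{-\infty}^{X^\varepsilon}\rho^\varepsilon dx$ is conserved [5], and $\rho^\varepsilon(t)$ converges weakly to $X(t,\cdot)_\#\rho_0$ [12]. So $X^\varepsilon$ converges in measure to the corresponding quantile map.

**Sources of ideas.** The splitting of a torus flow into traps and an ergodic component goes back to Arnold [1]. Probabilistic capture at a separatrix is classical in averaging theory; see [16], and [6] for torus flows with added noise. The use of occupation measures follows Kurtz [11]. For the local structure of wave vortices see [17]. The statements of these kinds that we need are proved below.

## 2. Geometry of the pancake

Let $\mathcal X(t,y)=(t,X(t,y))$ and $z^*=(T^*,x^*)=\mathcal X(T^*,y^*)$. We decrease $T-T^*$ finitely many times without comment.

### 2.1 Normal form

The map $(t,y)\mapsto(t,X;-\frac12|P|^2-V(X),P)$ parametrizes a Lagrangian manifold $\mathcal L\subset T^*\mathbb R^{1+d}$ with projection $\mathcal X$. Since $\partial_t\mathcal J\ne0$, the projection has corank one at $(T^*,y^*)$. Hence $\mathcal L$ has a local generating function with one real variable $\xi$ near $0$ [7]:
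$$\mathcal L=\{(z,d_z\Phi):\Phi_\xi(z,\xi)=0\},\qquad d\Phi_\xi\neq0 .$$
We identify $\mathcal L$ locally with $\{\Phi_\xi=0\}$. On it, $\Phi_{\xi\xi}$ is a nonvanishing multiple of $\mathcal J$, because both are Jacobians of the projection. Since $dt\ne0$ on $\mathcal L$, we have $\nabla\Phi_\xi\neq0$ at $(z^*,0)$.

Solve $\Phi_\xi=0$ at $t=T^*$ with $x-x^*$ parallel to this vector. This gives a curve with $x-x^*=O(\xi^2)$. By (N1) and (N2), $\Phi_{\xi\xi}$ vanishes along the curve to exactly second order. It follows in turn that $\Phi_{\xi\xi\xi}(z^*,0)=0$, that $x-x^*=O(\xi^3)$, and that $\Phi_{\xi\xi\xi\xi}(z^*,0)\neq0$.

By [10, Theorem 7.5.13], a smooth $z$-dependent change of $\xi$ therefore gives
$$\Phi=\Phi_0(z)-\iota\big(\tfrac14\xi^4-\tfrac12\tau(z)\xi^2-\sigma(z)\xi\big),\qquad \iota=\pm1,$$
with $\tau(z^*)=\sigma(z^*)=0$ and $m_*:=\nabla\sigma(z^*)\ne0$. Put $f=\xi^3-\tau\xi-\sigma$. On $\mathcal L=\{f=0\}$,
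$$f'=3\xi^2-\tau=N\mathcal J\tag{2.1}$$
with $N$ smooth and nonvanishing. Evaluating on the curve above shows that $N>0$.

Let $w$ be the projection of $x-x^*$ onto $m_*^\perp$, so that $(t,\sigma,w)$ are coordinates near $z^*$. The hypersurface $\{\sigma=0\}$ lifts to $\{\xi=0\}\subset\mathcal L$, where $\tau=-N\mathcal J$. By (N2),
$$\tau=\mu_*(t-T^*)-\tfrac12w\cdot Qw+O(|\sigma|)+o(|t-T^*|+|w|^2),\tag{2.2}$$
with $\mu_*>0$ and $Q$ positive definite on $m_*^\perp$. In particular $(\tau,\sigma,w)$ are also coordinates.

Define $\mathcal P=\{z\text{ near }z^*:t\le T,\ 4\tau^3>27\sigma^2\}$, and let $\overline{\mathcal P}$ be the same set with $\ge$. By (2.2),
$$t-T^*\asymp\tau+|w|^2\quad\text{on }\overline{\mathcal P}.\tag{2.3}$$
So $\overline{\mathcal P}$ is compact and shrinks to $z^*$ as $T\downarrow T^*$.

Since $\partial_tX=P$ is uniformly Lipschitz in $y$, (N3) persists up to time $T$. Hence $\mathcal X$ is proper on $[0,T]\times K$, and its image $\mathcal K$ is closed. By (N1) and compactness, all multiple points and critical points of $\mathcal X$ in $[0,T]\times K$ tend to $(T^*,y^*)$ as $T\downarrow T^*$. Thus points of $\mathcal P$ have exactly three preimages, and points of $\mathcal K\setminus\overline{\mathcal P}$ have exactly one. At all these preimages $\mathcal J\neq0$. The critical set is null, so $\mathcal X$ pushes $dt\,\rho_0\,dy$ to $\bar\rho\,dz$.

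### 2.2 The three branches

On $\mathcal P$, label the branches by the roots $\xi_1<\xi_2<\xi_3$ of $f$. Put
$$a=\xi_2-\xi_1,\qquad b=\xi_3-\xi_2,\qquad \ell=a+b,\qquad e=ab=\tau-3\xi_2^2 .$$
Since $\sum\xi_j=0$, the roots and $z$ are smooth functions of $(a,b,w)$ near $0$.

The momenta are $p_j=p(\xi_j)$, where $p(\xi)=\nabla\Phi_0+\iota(\xi\nabla\sigma+\frac12\xi^2\nabla\tau)$. Throughout, $(j,k,l)$ denotes a cyclic permutation of $(1,2,3)$. Then
$$p_l-p_k=d_jm_j,\qquad (d_1,d_2,d_3)=(b,-\ell,a),\qquad m_j=\iota\big(\nabla\sigma-\tfrac12\xi_j\nabla\tau\big).\tag{2.4}$$

Extend $N\rho_0$ from $\mathcal L$ to a smooth positive function $g(z,\xi)$, and put $g_j=g(z,\xi_j)$. By (2.1), $r_j^2=g_j/|f'(\xi_j)|$, that is,
$$r_1^2=\frac{g_1}{a\ell},\qquad r_2^2=\frac{g_2}{ab},\qquad r_3^2=\frac{g_3}{b\ell}.\tag{2.5}$$

For smooth $h$, the sum $\sum h(z,\xi_j)/f'(\xi_j)$ is a second divided difference, so it is smooth in $(a,b,w)$ near $0$. Put $C_j=\frac12(r_k^2+r_l^2-r_j^2)$. Taking $h=g$ shows that $C_2$ is smooth in $(a,b,w)$. Hence $e\bar\rho=2g_2+2eC_2$ is smooth and positive. Taking $h=g\,(p(\xi)-p_2)$ gives
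$$\bar u=p_2+e\,u_1,\qquad u_1\text{ smooth in }(a,b,w).\tag{2.6}$$
Moreover,
$$W^2:=r_1^2r_3^2-C_2^2=\frac{\tilde g}{e\ell^2},\qquad \tilde g:=g_1g_3-e\ell^2C_2^2>0 .\tag{2.7}$$
So $r_1,r_2,r_3$ satisfy the strict triangle inequalities throughout $\mathcal P$. We take $W>0$.

The phases $S_j=\Phi(z,\xi_j)$ solve $\partial_tS_j+\frac12|p_j|^2+V=0$. Let $\vartheta_j=S_j-S_2$ for $j=1,3$. For any velocity $u$,
$$D_u\vartheta_j=(p_j-p_2)\cdot\Big(u-\frac{p_j+p_2}{2}\Big),\qquad d\vartheta_j=\iota(\xi_j-\xi_2)\Big(d\sigma+\frac{\xi_j+\xi_2}2d\tau\Big).\tag{2.8}$$
In particular, $\vartheta=(\vartheta_1,\vartheta_3)$ is a submersion on $\mathcal P$, and $B=R\,D_U\vartheta$.

### 2.3 The vortex velocity

Write $\nabla\tau=\nu\nabla\sigma+n$ with $n\perp\nabla\sigma$. By (2.4),
$$\Delta:=|(p_1-p_2)\wedge(p_3-p_2)|=\tfrac12e\ell\,|\nabla\sigma|\,|n| .\tag{2.9}$$
Thus $\Omega=\mathcal P\cap\{n\ne0\}$.

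By (2.2), $n(z^*)=0$. The spatial derivative of $n$ at $z^*$ takes values in $m_*^\perp$, because $n\perp\nabla\sigma$. Its restriction to $m_*^\perp$ is the Hessian of $\tau$ on $\{\sigma=0,\ t=T^*\}$, namely $-Q$. Hence $\{n=0\}$ is null, and on $\Omega$
$$-\operatorname{div}n\asymp1,\qquad \hat q:=-\frac{n\cdot(n\cdot\nabla)n}{|n|^2}\asymp1 .\tag{2.10}$$

**Lemma 1.** *We have $D_c\sigma=D_c\tau=0$ and $c=c_0-\mu n/|n|^2$, where $c_0$ and $\mu>0$ are smooth near $z^*$. Moreover,*
$$D_c\log|n|=\frac{\mu\hat q}{|n|^2}+O(|n|^{-1}),\qquad \operatorname{div}c=-\frac{\mu(\operatorname{div}n+2\hat q)}{|n|^2}+O(|n|^{-1}).\tag{2.11}$$
*An integral curve of $c$ starting in $\Omega$ stays in a compact subset of $\Omega$ up to time $T$.*

*Proof.* The circumcentre is equidistant from the $p_j$, so (2.8) gives $D_c\sigma=D_c\tau=0$. It lies in the plane $\nabla\Phi_0+\operatorname{span}(\nabla\sigma,n)$. Solving the two equations in this plane gives
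$$c_0=\nabla\Phi_0-\frac{\partial_t\sigma+\nabla\Phi_0\cdot\nabla\sigma}{|\nabla\sigma|^2}\nabla\sigma,\qquad \mu=\partial_t\tau-\nu\,\partial_t\sigma+\nabla\Phi_0\cdot n .$$
Here $\mu(z^*)=\mu_*>0$. Differentiation gives (2.11). Along an integral curve, $\sigma$ and $\tau$ are constant and $|n|$ increases. Compactness of $\overline{\mathcal P}$ gives the last claim. ∎

## 3. The cell flow

Put $q_j=p_j-p_2$. We have
$$B^1=|q_1|^2(\Lambda_1-R/2)+(q_1\cdot q_3)\Lambda_3,\qquad \Lambda_1-R/2=\tfrac12\big(r_1^2-|r_2+r_3e^{i\theta_3}|^2\big),$$
and the same with $1$ and $3$ exchanged. Therefore $B=(\partial_{\theta_3}H,-\partial_{\theta_1}H)$, where
$$H=\omega^1\theta_3-\omega^3\theta_1-\sum_jE_jr_kr_l\sin\phi_j,\qquad \omega=\int B\,d\theta=\bar\rho\,D_{\bar u}\vartheta .\tag{3.1}$$
Here $(\phi_1,\phi_2,\phi_3)=(\theta_3,\theta_1-\theta_3,-\theta_1)$ and
$$E_j=(p_k-p_j)\cdot(p_l-p_j)=\frac{e\ell}{d_j}\,m_k\cdot m_l .$$
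So $B$ is divergence free. The functions $B,R,U$ are even in $\theta$. On $\Omega$ we also have
$$B^j=R\,q_j\cdot(U-c),\qquad U-c\in\operatorname{span}(q_1,q_3).\tag{3.2}$$

**Lemma 2.** *For a.e. $z\in\mathcal P$, the numbers $\omega^1,\omega^3$ are rationally independent.*

*Proof.* By (2.4), (2.6) and (2.8),
$$\omega^1=-\bar\rho a^2\big(\tfrac12|m_3|^2+b\,m_3\cdot u_1\big),\qquad \omega^3=-\bar\rho b^2\big(\tfrac12|m_1|^2-a\,m_1\cdot u_1\big).$$
So $\omega^1/\omega^3$ is $(a/b)^2$ times a positive smooth function of $(a,b,w)$. Hence $a\,\partial_a\log(\omega^1/\omega^3)=2+O(a)>0$, and every level set of the ratio is null. ∎

**Lemma 3.** *For $z\in\Omega$, the field $B$ has at most four zeros.*

*Proof.* By (2.7), $\Psi$ has exactly two zeros $\pm\theta^*$. At any other zero of $B$, (3.2) gives $U=c$. So the numbers $\Lambda_j/R=\operatorname{Re}(r_je^{i\theta_j}/\Psi)$ are the barycentric coordinates of $c$. The imaginary parts $I_j=\operatorname{Im}(r_je^{i\theta_j}/\Psi)$ sum to zero and determine $\theta$.

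Take two such zeros, ordered so that $h=1/R'-1/R\ge0$. Then $I_j'^2=I_j^2+hr_j^2$. If $h>0$, then for every $j$
$$|I_j'|<\big((|I_k|+|I_l|)^2+h(r_k+r_l)^2\big)^{1/2}\le|I_k'|+|I_l'| .$$
This is impossible for three real numbers with sum zero. So $I_j'^2=I_j^2$. Since $2I_kI_l=I_j^2-I_k^2-I_l^2$, it follows that $I'=\pm I$. ∎

The next proposition is the main computation. It must be uniform up to the folds $ab=0$ and up to the set $n=0$.

Put $s=a/\ell$. Call a quantity *regular* if it is a smooth function of $(s,\ell,w,|n|)$, treated as independent variables, on a neighbourhood of $[0,1]\times\{0\}$. Smooth functions of $(a,b,w)$ are regular.

**Proposition 4.** *For $z\in\Omega$, the vortices lie in disjoint islands $\mathcal I_z^+$ and $\mathcal I_z^-=-\mathcal I_z^+$. Every nonconstant contractible periodic orbit lies in an island. The function $M$ is continuous on $\Omega\times\mathbb T^2$ and smooth where $0<M<1$. Finally,*
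$$A=e^3\ell\,|n|^9\,G,\qquad G\text{ regular and positive}.\tag{3.3}$$

*Proof.* **Expansion at a vortex.** By the law of cosines, we can choose the vortex $\theta^*$ so that $r_kr_le^{i\phi_j^*}=-C_j+iW$ for all $j$. Write $\phi_j=\phi_j^*+h_j$, so that $\sum h_j=0$. Both $H$ and $R$ are critical at $\theta^*$, and $R(\theta^*)=0$. This gives the exact formulas
$$H-H(\theta^*)=\sum_jE_j\big[W(1-\cos h_j)-C_j(h_j-\sin h_j)\big],$$
$$R=2\sum_j\big[C_j(1-\cos h_j)+W(h_j-\sin h_j)\big].$$

**Rescaling.** Identify $\operatorname{span}(\nabla\sigma,n)$ with $\mathbb R^2$ through the orthonormal basis $\iota\nabla\sigma/|\nabla\sigma|$, $\iota n/|n|$. In this basis
$$m_j=\big((1-\tfrac12\nu\xi_j)|\nabla\sigma|,\,-\tfrac12\xi_j|n|\big),$$
which is regular. Substitute
$$\theta_j=\theta_j^*+L\,q_j\cdot\eta,\qquad L=\frac{W\Delta^2}{e\ell}=\tfrac14\sqrt{\tilde g\,e}\;|\nabla\sigma|^2|n|^2,\qquad\eta\in\mathbb R^2 .$$
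Then $h_j=Ld_j\,m_j\cdot\eta$, and
$$\sum E_jh_j^2=L^2|(q_3\cdot\eta)q_1-(q_1\cdot\eta)q_3|^2=L^2\Delta^2|\eta|^2 .$$
Let $F_r(x)=\sum_{i\ge0}(-x)^i/(r+2i)!$, and put $\gamma_j=C_jd_j^2$ and $\gamma_j'=WLd_j^3$. The exact formulas become
$$\mathcal H:=\frac{H-H(\theta^*)}{e\ell L^3}=\frac{|\eta|^2}2-\sum_j(m_k\cdot m_l)\Big[\gamma_j(m_j\cdot\eta)^3F_3(h_j^2)+\gamma_j'(m_j\cdot\eta)^4F_4(h_j^2)\Big],$$
$$\mathcal R:=\frac R{L^2}=2\sum_j\Big[\gamma_j(m_j\cdot\eta)^2F_2(h_j^2)+\gamma_j'(m_j\cdot\eta)^3F_3(h_j^2)\Big].$$

Using $C_1=r_3^2-C_2$, $C_3=r_1^2-C_2$, (2.5) and (2.7), we find
$$\gamma_1=(1-s)g_3-b^2C_2,\qquad\gamma_2=\ell^2C_2,\qquad\gamma_3=sg_1-a^2C_2,$$
$$\gamma_j'=\tfrac14\tilde g\,|\nabla\sigma|^2|n|^2\ell^2(d_j/\ell)^3 .$$
These quantities are regular, and so is $L^2$. Thus $\mathcal H$ and $\mathcal R$ are jointly smooth in $\eta$ and $(s,\ell,w,|n|)$. At $(\ell,w,|n|)=0$ they equal, for every $s\in[0,1]$,
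$$\mathcal H_0=\tfrac12|\eta|^2-\tfrac\gamma6\eta_1^3,\qquad\mathcal R_0=g_*|m_*|^2\eta_1^2,$$
where $g_*=g(z^*,0)$ and $\gamma=g_*|m_*|^5>0$.

**The islands.** The only critical points of $\mathcal H_0$ are a nondegenerate minimum at $0$ and a nondegenerate saddle at $(2/\gamma,0)$. The level set of the saddle contains a loop surrounding $0$.

Apply the Morse lemma with parameters at the saddle, and the implicit function theorem along the rest of the loop. For small $(\ell,w,|n|)$ the loop persists, as the image of the model loop under a diffeomorphism depending smoothly on the parameters. Its interior $\mathcal D$ contains only one critical point, so the rest of $\mathcal D$ is filled with closed level curves.

Since $L|q_j|$ is small, $\overline{\mathcal D}$ embeds in the torus. The image of $\mathcal D$ is $\mathcal I^+_z$. By evenness, $\mathcal I_z^-=-\mathcal I_z^+$ is an island around $-\theta^*$. The islands are disjoint, because a closed orbit in either one surrounds only that island's vortex.

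The mass enclosed by a level curve is strictly increasing in the level. It is jointly continuous in $z$ and the level, and smooth at regular levels. This gives the claims about $M$. Also,
$$A=\frac{2L^4\Delta}{(2\pi)^2}\int_{\mathcal D}\mathcal R\,d\eta .$$
The integral is regular and positive, so (2.9) and the formula for $L$ give (3.3).

**No other contractible orbits.** The two saddles are distinct. Otherwise the saddle would be fixed by $\theta\mapsto-\theta$, and evenness would make the derivative of $B$ vanish there. By Lemma 3, the two centres and the two saddles are therefore all the zeros of $B$.

A contractible periodic orbit outside the islands would bound a disc containing zeros of total index one. But each closed island lies entirely inside or entirely outside that disc, and has total index zero. This is a contradiction. ∎

**Corollary 5 (the islands gain mass).** *On $\Omega$ we have $\kappa\asymp|n|^{-2}$; in particular $\kappa>0$. The functions $A$ and $Ac$, extended by zero, are $C^1$ on $\mathcal P$. The rate $\lambda$ is bounded, continuous on $\mathcal P$, and positive on $\Omega$. In $\mathcal P$,*
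$$\partial_t(\bar\rho-A)+\operatorname{div}\big((\bar\rho-A)v\big)=-\lambda(\bar\rho-A).\tag{3.4}$$

*Proof.* By Lemma 1, $D_c$ annihilates $e,\ell,s$, and $D_c\log G=O(|n|^{-1})$. So (3.3) and (2.11) give
$$\kappa=D_c\log A+\operatorname{div}c=\frac{\mu\,(7\hat q-\operatorname{div}n)}{|n|^2}+O(|n|^{-1}).$$
Now use (2.10). Locally in $\mathcal P$, the first derivatives of $A$ and $Ac$ are $O(|n|^7)$, which gives the $C^1$ extension. Since $\bar\rho\asymp1/e$, we have $\lambda\asymp e^4\ell|n|^7$. Equation (3.4) follows from $\partial_t\bar\rho+\operatorname{div}(\bar\rho\bar u)=0$. ∎

**Lemma 6 (the sea is ergodic).** *Let $z\in\Omega$, with $\omega^1,\omega^3$ rationally independent. If $F\in L^\infty(\mathbb T^2)$ and $\operatorname{div}_\theta(FB)=0$, then $F$ is a.e. constant on the sea, and a.e. a function of $M$ on each island.*

*Proof.* Since $B$ is smooth and divergence free, $F$ is invariant under the cell flow. This proves the claim on the islands.

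We have $B\cdot\nabla_\theta H=0$, and $FB$ is orthogonal to gradients of periodic functions. By (3.1), it follows that $\int FB\,d\theta=F_0\omega$ for some constant $F_0$. Thus $(F-F_0)B$ has zero divergence and zero mean. It therefore equals $(\partial_{\theta_3}\mathcal F,-\partial_{\theta_1}\mathcal F)$ for a Lipschitz function $\mathcal F$ on $\mathbb T^2$. As $B\cdot\nabla_\theta\mathcal F=0$ a.e., the continuous function $\mathcal F$ is constant on every orbit.

Conservation of $H$ and rational independence exclude noncontractible periodic orbits. By Proposition 4 and Poincaré recurrence, a.e. point $\theta$ of the sea is therefore recurrent and not periodic. Its orbit meets a transversal segment through $\theta$ at points $\theta^{(i)}\to\theta$ with $\theta^{(i)}\neq\theta$. At these points $\mathcal F(\theta^{(i)})=\mathcal F(\theta)$.

If $\mathcal F$ is differentiable at $\theta$, its derivatives along the transversal and along $B$ thus both vanish. So $F=F_0$ a.e. on the sea. ∎

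Let $\Pi$ be conditional expectation under $R\,d\theta\,dz$, given $z$, $M$ and, if $M<1$, the sign of the island. It averages over the sea, or over a single closed orbit with weight $R$ times the time parameter of the cell flow.

The time integral of $B$ over a contractible closed orbit is zero. So (3.2) gives $\Pi U=c$ on the islands. Since $\int RU\,d\theta=\bar\rho\bar u$, we conclude that
$$\Pi U=c\,\mathbf 1_{\{M<1\}}+v\,\mathbf 1_{\{M=1\}}.\tag{3.5}$$

## 4. The flow of $v$

The field $v$ is discontinuous across the caustic, so its flow needs an argument. Let
$$\mathcal O=\{z\notin\overline{\mathcal P}:0<t<T,\ \bar\rho(z)>0\}.$$
Call an absolutely continuous curve $x:[0,t_1]\to\mathbb R^d$ *free* if, for a.e. $t$, we have $(t,x(t))\in\mathcal O\cup\mathcal P$ and $\dot x=v(t,x)$.

**Lemma 7.** *For $y$ in a set of full $\rho_0$-measure there is a free curve $Y(\cdot,y)$ on $[0,T]$ starting at $y$, and every free curve starting at $y$ is a restriction of it. It equals $X(\cdot,y)$ up to time $t_0(y)$. Afterwards it lies in $\mathcal P$, and $e$ increases strictly along it. Each map $Y(t,\cdot)$ is injective on this set.*

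*Proof.* **Outside the pancake.** The graph of a free curve lies in the closed set $\mathcal K$. Off $\overline{\mathcal P}$, the starting point of the ray through $z$ is locally a smooth function of $z$, and it is constant along free curves. So there a free curve is a ray.

On $\mathcal L$ we have
$$4\tau^3-27\sigma^2=(4\tau-3\xi^2)(3\xi^2-\tau)^2 .$$
Hence a ray near $(T^*,y^*)$ lies in $\overline{\mathcal P}$ exactly when $4\tau-3\xi^2\ge0$. This quantity equals $9\xi^2-4N\mathcal J$, so by (N2) it increases along rays. Consequently a free curve cannot leave $\overline{\mathcal P}$.

Discard the rays that meet $\{\xi=\tau=0\}\subset\mathcal L$. This set has dimension $d-1$, so their starting points form a null set. Any other ray that reaches $\overline{\mathcal P}$ enters at a point with $e=0$ and $\ell>0$. There it corresponds to the unique simple root of $f$.

**Inside the pancake.** Parametrize $\overline{\mathcal P}$ by the middle sheet of $\mathcal L$, with coordinates $(\xi,e,w)$, where $\xi=\xi_2$ and $e\ge0$. These are smooth coordinates on $\mathcal L$. Since $a-b=3\xi$ and $\ell^2=9\xi^2+4e$, both $a$ and $b$ are smooth in these coordinates where $\ell>0$.

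Put $\alpha=A/\bar\rho$. By (2.6),
$$(1-\alpha)D_v=D_{p_2}+e\,u_1\cdot\nabla-\alpha D_c .$$
We examine the three terms.

* $D_{p_2}$ is the time derivative at fixed $y$, a smooth field on $\mathcal L$. By (2.1), $D_{p_2}e=-\partial_t(N\mathcal J)$ is bounded below by a positive constant.
* Differentiating $f=0$ gives $e\nabla\xi=-(\xi\nabla\tau+\nabla\sigma)$, and so $e\nabla e=e\nabla\tau+6\xi(\xi\nabla\tau+\nabla\sigma)=O(\ell)$. The second term is therefore smooth where $\ell>0$, and its $e$-component is $O(\ell)$.
* $\alpha D_c$ annihilates $\xi$ and $e$. Its $w$-component is locally Lipschitz where $\ell>0$, and so is $\alpha$, by (3.3) and Lemma 1. Moreover $\alpha$ is small.

So $D_v$ is locally Lipschitz on $\{e\ge0,\ \ell>0\}$, and $D_ve$ is bounded below by a positive constant. It has a unique integral curve from each entry point, and this curve stays in $\mathcal P$ until time $T$.

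After $t_0$, a free curve is in $\mathcal P$ for a.e. time. Once in $\mathcal P$ it stays there, because $e$ increases. It therefore coincides with this integral curve. Backward uniqueness in the same coordinates, together with uniqueness of the entering ray, gives injectivity. ∎

## 5. Averaging

### 5.1 The wave function

We use Maslov's multiphase expansion [15, §12]; see also [3] for the leading term. Locally uniformly in $\mathcal O\cup\mathcal P$,
$$\psi^\varepsilon=\sum_j(\mathfrak a_j+\varepsilon\mathfrak a_j')e^{iS_j/\varepsilon}+\mathfrak r^\varepsilon,\qquad|\mathfrak a_j|=r_j,\qquad|\mathfrak r^\varepsilon|+\varepsilon|\nabla\mathfrak r^\varepsilon|=O(\varepsilon^2).\tag{5.1}$$
The sum is over the rays through $z$, the $S_j$ are their actions, and the amplitudes are smooth and independent of $\varepsilon$. On $\mathcal P$ these phases agree with those of §2.2 up to a common constant.

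To see that this applies to our data, split $a_0$ into a compactly supported part and a tail. For the first part, Maslov's approximate solutions of arbitrary order are supported near a compact set of rays, so the growth of $V$ is irrelevant. For the tail, the ordinary one-phase WKB series applies by (N3). Unitarity gives $L^2$ errors of arbitrarily high order. Interpolation with the local $H^k$ bounds $O(\varepsilon^{-k})$ gives the pointwise estimate.

On $\mathcal P$, define $\theta_j^\varepsilon(z)=\vartheta_j/\varepsilon+\arg(\mathfrak a_j/\mathfrak a_2)$ for $j=1,3$. By (5.1),
$$(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)=(R,RU)(z,\theta^\varepsilon)+\varepsilon\,\mathfrak j(z,\theta^\varepsilon)+O(\varepsilon^2)\tag{5.2}$$
locally uniformly, with $\mathfrak j$ smooth. Over $\mathcal O$, all functions are taken independent of $\theta$, with $R=\bar\rho$, $U=\bar u$ and $M=1$. Then (3.5) and (5.2) hold there too.

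Let $\mathcal G=\mathcal O\cup(\Omega\cap\{t<T\})$. This open set satisfies $\int_{\mathcal G}\bar\rho\,dz=T$. Since $\vartheta$ is a submersion, nonstationary phase applied to each Fourier mode gives
$$\int\varphi(z,\theta^\varepsilon(z))\,dz\to\iint\varphi\,d\theta\,dz,\qquad\varphi\in C_c(\mathcal G\times\mathbb T^2).\tag{5.3}$$

Because $B\cdot\nabla_\theta M=0$, the term of order $1/\varepsilon$ cancels when $M$ is differentiated along the Bohmian flow. Thus, locally uniformly on $\{0<M<1\}$,
$$D_{u^\varepsilon}\big[M(z,\theta^\varepsilon(z))\big]=\Gamma(z,\theta^\varepsilon)+O(\varepsilon)\tag{5.4}$$
for a smooth function $\Gamma$. Its average is determined by conservation of mass.

**Lemma 8.** *On $\{0<M<1\}$ we have $\Pi\Gamma=-\kappa M$.*

*Proof.* Let $\varphi\in C_c^\infty(\Omega\cap\{t<T\})$. Let $\chi$ be smooth on $[0,1]$, constant near $0$ and zero near $1$. Test $\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)=0$ against the smooth function $\varphi\,\chi(M)\mathbf 1_{\mathcal I^\pm}$, evaluated at $(z,\theta^\varepsilon(z))$.

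Under $R\,d\theta$, each island has mass $A/2$, and $M$ is uniformly distributed on it. Write $\Gamma_\pm(z,m)$ for the value of $\Pi\Gamma$ on $\mathcal I_z^\pm\cap\{M=m\}$. By (5.2)–(5.4) and (3.5), the limit of the tested equation is
$$\int A\int_0^1\big[\chi(m)D_c\varphi+\varphi\,\chi'(m)\Gamma_\pm(z,m)\big]\,dm\,dz=0 .$$
Now $\int AD_c\varphi\,dz=-\int\kappa A\varphi\,dz$ and $\int_0^1\chi\,dm=-\int_0^1m\chi'\,dm$. Hence
$$\iint A\varphi\,\chi'(m)\,(\kappa m+\Gamma_\pm)\,dm\,dz=0 .$$
Since $\varphi$ and $\chi'\in C_c^\infty(0,1)$ are arbitrary, the lemma follows. ∎

### 5.2 Limits of trajectories

Put $\Theta^\varepsilon_t=\theta^\varepsilon(t,X_t^\varepsilon)$ when $(t,X^\varepsilon_t)\in\mathcal P$, and $\Theta_t^\varepsilon=0$ otherwise. Let $\Xi^\varepsilon=dt\,\delta_{\Theta_t^\varepsilon}(d\theta)$. This is a random element of the compact space of measures on $[0,T]\times\mathbb T^2$ with first marginal $dt$.

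Conservation of energy gives
$$\mathbb E\int_0^T|\dot X^\varepsilon|^2dt\le\int_0^T\|\varepsilon\nabla\psi^\varepsilon\|_{L^2}^2\,dt\le C .\tag{5.5}$$
So the laws of $(X^\varepsilon,\Xi^\varepsilon)$ are tight. Take any sequence $\varepsilon\to0$ along which they converge. By Skorokhod's theorem we may assume that, almost surely, $X^\varepsilon\to Z$ uniformly and $\Xi^\varepsilon\to dt\,\Xi_t(d\theta)$ weakly. From now on $Z$ denotes this limit. We shall show that it has the law described in §1.3.

Write $\langle\varphi\rangle_t=\int\varphi(t,Z_t,\theta)\,\Xi_t(d\theta)$. Since $X_t^\varepsilon$ has density $\rho^\varepsilon(t)$, (5.2) and (5.3) give
$$\mathbb E\int_0^T\langle\varphi\rangle_t\,dt=\iint\varphi R\,d\theta\,dz\tag{5.6}$$
for $\varphi\in C_c(\mathcal G\times\mathbb T^2)$. The identity extends to all integrable Borel functions on $\mathcal G\times\mathbb T^2$. Taking $\varphi=\mathbf 1_{\mathcal G}$ shows that, almost surely, $(t,Z_t)\in\mathcal G$ for a.e. $t$.

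**Lemma 9.** *Let $h(z,\theta,p)$ be Borel, continuous over $\mathcal G$, and bounded by $C(1+|p|)$. Then*
$$\int_0^Th(t,X^\varepsilon,\Theta^\varepsilon,\dot X^\varepsilon)\,dt\to\int_0^T\langle h(\cdot,\cdot,U)\rangle_t\,dt\quad\text{in }L^1(\mathbb P).$$

*Proof.* Let $0\le\chi\le1$ be continuous, with compact support in $\{z\in\mathcal G,\ R>0\}$. On this support, $u^\varepsilon=U+O(\varepsilon)$. So the claim holds for $\chi h$ by bounded convergence.

By (5.5) and Cauchy–Schwarz, the contribution of $(1-\chi)h$ on the left has $L^1$ norm at most $C\big(\mathbb E\int(1-\chi)\,dt\big)^{1/2}$. This bound tends to $C\big(\iint(1-\chi)R\big)^{1/2}$. On the right, the contribution is at most $C\iint(1-\chi)(R+|RU|)$, by (5.6). Both are small when $\chi$ increases to one. ∎

**Lemma 10.** *If $\varphi\in L^1(R\,d\theta\,dz)$, then almost surely $\langle\varphi\rangle_t=\langle\Pi\varphi\rangle_t$ for a.e. $t$.*

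*Proof.* Let $\chi\in C_c^\infty\big((\Omega\cap\{t<T\})\times\mathbb T^2\big)$. Then
$$\varepsilon\int_0^T\frac d{dt}\chi(t,X^\varepsilon,\Theta^\varepsilon)\,dt=0 .$$
Apply Lemma 9 with $h=\nabla_\theta\chi\cdot D_p\vartheta$. The remaining terms are $O(\varepsilon)$ in $L^1$, by (5.5). We obtain
$$\int_0^T\langle R^{-1}B\cdot\nabla_\theta\chi\rangle_t\,dt=0\quad\text{almost surely}.\tag{5.7}$$

Let $\mathcal A$ be any event. By (5.6), the measure $\chi\mapsto\mathbb E\big[\mathbf 1_{\mathcal A}\int\langle\chi\rangle_t\,dt\big]$ has the form $FR\,d\theta\,dz$ with $0\le F\le1$. By (5.7), $\operatorname{div}_\theta(FB)=0$ for a.e. $z\in\Omega$. Lemmas 2 and 6 give $F=\Pi F$. Hence, for every interval $I$,
$$\mathbb E\Big[\mathbf 1_{\mathcal A}\int_I\langle\varphi-\Pi\varphi\rangle_t\,dt\Big]=\iint_{\{t\in I\}}F\,(\varphi-\Pi\varphi)\,R\,d\theta\,dz=0 .$$
Since $\mathcal A$ and $I$ are arbitrary, the lemma follows. ∎

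Apply Lemma 9 with $h=\chi(t)p$, and then Lemma 10 and (3.5). Almost surely, $Z$ is absolutely continuous and
$$\dot Z_t=\big\langle c\,\mathbf 1_{\{M<1\}}+v\,\mathbf 1_{\{M=1\}}\big\rangle_t\quad\text{for a.e. }t.\tag{5.8}$$

**Lemma 11 (capture is permanent).** *Almost surely there is a continuous function $M_t$ on $\{t<T:(t,Z_t)\in\Omega\}$ with the following properties.*

1. *For a.e. such $t$, the measure $\Xi_t$ is carried by $\{\theta:M(t,Z_t,\theta)=M_t\}$.*
2. *Where $0<M_t<1$, we have $\dot M_t=-\kappa(t,Z_t)M_t$.*
3. *If $M_{t_1}<1$, then on all of $[t_1,T)$ we have $(t,Z_t)\in\Omega$, $M_t<1$ and $\dot Z=c$.*

*Proof.* Fix a sample point and a compact interval $I$ on which $(t,Z_t)\in\Omega$. For small $\varepsilon$, the graph of $X^\varepsilon$ over $I$ lies in a fixed compact subset of $\Omega$. So $M_t^\varepsilon=M(t,X_t^\varepsilon,\Theta_t^\varepsilon)$ is continuous on $I$.

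By (5.4), for each $\delta>0$ the truncations $\min(\max(M^\varepsilon,\delta),1-\delta)$ are uniformly Lipschitz for small $\varepsilon$. Hence the sequence $M^\varepsilon$ is precompact in $C(I)$. By continuity of $M$, any limit $M_t$ satisfies $\int_I\langle|M-M_t|\rangle_t\,dt=0$. The limit is therefore unique, and property 1 holds.

On a compact interval where $0<M_t<1$, passing to the limit in (5.4) gives $\dot M_t=\langle\Gamma\rangle_t$. Exhaust $\{0<M<1\}$ by countably many sets on which $z$ ranges over a compact set and $\delta\le M\le1-\delta$. Lemmas 10 and 8, applied to $\Gamma$ restricted to these sets, give property 2.

Since $\kappa>0$, the continuous function $M_t\in[0,1]$ is nonincreasing on each component of its domain. If $M_{t_1}<1$, then $M_t<1$ on the rest of that component, and (5.8) gives $\dot Z=c$ there. By Lemma 1, the component extends to $T$. ∎

## 6. Proof of the theorem

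**Proof of (a).** Define
$$\zeta=\inf\{t<T:(t,Z_t)\in\Omega,\ M_t<1\},\qquad\inf\emptyset=\infty .$$
By Lemma 11, $\mathbf 1_{\{t<\zeta\}}=\langle\mathbf 1_{\{M=1\}}\rangle_t$ for a.e. $t$; in particular $\zeta$ is measurable.

By (5.8), $Z$ is a free curve before $\zeta$. Lemma 7 then gives $Z_t=Y(t,Z_0)$ for $t\le\min(\zeta,T)$. After $\zeta$, the path follows $c$, and $e$ is a positive constant along it. So if $\zeta<T$, then $(\zeta,Z_\zeta)\in\mathcal P$, and hence $\zeta>t_0(Z_0)$.

It remains to find $\mathsf S(t,y)=\mathbb P(\zeta>t\mid Z_0=y)$. Apply (5.6) to $\varphi(z)\mathbf 1_{\{M=1\}}$. For a.e. $t$ this gives
$$Y(t,\cdot)_\#\big(\mathsf S(t,\cdot)\rho_0\,dy\big)=(\bar\rho-A)(t,x)\,dx .\tag{6.1}$$
Let $t_1<t_2$ be two such times. In $\mathcal P$ the field $v$ is $C^1$. By (3.4) and Liouville's formula, its flow from $t_1$ to $t_2$ carries the density $(\bar\rho-A)(t_1)\exp(-\int_{t_1}^{t_2}\lambda)$ to the density $(\bar\rho-A)(t_2)$ on its image. Since $Y(t_1,\cdot)$ and $Y(t_2,\cdot)$ are injective, (6.1) implies
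$$\mathsf S(t_2,y)=\mathsf S(t_1,y)\exp\Big(-\int_{t_1}^{t_2}\lambda(s,Y(s,y))\,ds\Big)$$
for $\rho_0$-a.e. $y$ with $t_0(y)<t_1$.

Use a countable dense set of such times and let $t_1\downarrow t_0(y)$. The function $\mathsf S$ is right-continuous in $t$ and equals one for $t\le t_0(y)$. This proves (1.1).

Given $Z_0=y$, the law of $\zeta$ on $[0,T)$ therefore has density $\lambda\mathsf S$, which vanishes off $\Omega$. So capture occurs almost surely at a point of $\Omega$, from which the integral curve of $c$ is unique. Thus every subsequential limit has the law of §1.3, and the whole family converges.

**Proof of (b).** If $\zeta<T$, then $M_\zeta=1$ by continuity. Lemma 11 now shows that $M_t$ is given by (1.2).

Let $h(z,p)$ be bounded and continuous. Since $U$ and $R$ are even in $\theta$, the two islands give the same averages, so
$$\Pi[h(z,U)]=\int h(z,p)\,\beta_{z,M}(dp).$$
By Lemmas 9, 10 and 11, for bounded continuous $\chi$,
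$$\mathbb E\Big[\chi(X_0^\varepsilon)\int_0^Th(t,X^\varepsilon,P^\varepsilon)\,dt\Big]\to\mathbb E\Big[\chi(Z_0)\int_0^T\!\!\int h(t,Z_t,p)\,\beta_{(t,Z_t),M_t}(dp)\,dt\Big].$$
These test functions determine the Young measure, which proves (b).

**Proof of (c).** A sequence generating a Young measure of probability measures converges in measure on a set exactly when the Young measure is a Dirac mass a.e. on that set. For $t<t_0(y)$, part (b) gives $\Upsilon_{t,y}=\delta_{(X(t,y),P(t,y))}$. This proves the first claim.

Since $\mathsf S>0$ and $\mathcal P\setminus\Omega$ is null, (6.1) shows that $(t,Y(t,y))\in\Omega$ for a.e. $(t,y)$ with $t>t_0(y)$. Fix a typical $y$ and $t\in(t_0(y),T]$. By Corollary 5, the conditional law of $\min(t,\zeta)$ has a positive density a.e. on $(t_0(y),t)$. Moreover,
$$e(t,Z_t)=e\big(t',Y(t',y)\big),\qquad t'=\min(t,\zeta),$$
and the right side is strictly increasing in $t'$ by Lemma 7. So the law of $Z_t$ given $Z_0=y$ is not a Dirac mass. By (b), this law is the Young measure of every subsequence of $X^\varepsilon$. This proves the second claim.

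Finally, (N2) shows that $\{t_0<T'\}$ contains a neighbourhood of $y^*$ for every $T'>T^*$. Since $a_0(y^*)\neq0$, the last claim follows.

**Proof of (d).** Taking total masses in (6.1) gives $\mathbb P(\zeta\le t)=\int A(t,x)\,dx$ for a.e. $t$, and then for all $t$ by continuity.

Let $\delta=t-T^*$. By (2.3), on the time slice of $\mathcal P$ we have
$$a,\ b,\ |w|,\ |n|\lesssim\delta^{1/2},\qquad|\sigma|\lesssim\delta^{3/2}.$$
So the slice has volume $O(\delta^{1+d/2})$, and (3.3) gives $A=O(\delta^8)$ on it.

For the lower bound, fix a small $\epsilon_0>0$ and consider the set
$$\epsilon_0\sqrt\delta\le|w|\le2\epsilon_0\sqrt\delta,\qquad|\sigma|\le\epsilon_0\delta^{3/2}.$$
By (2.2), $\tau\asymp\delta$ on this set, so it lies in the slice and $a\asymp b\asymp\sqrt\delta$. Also $n=-Qw+O(\delta)$, so $|n|\asymp\sqrt\delta$. Hence $A\asymp\delta^8$ on a set of volume $\asymp\delta^{1+d/2}$. This proves (d). ∎
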